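\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{defprop}[thm]{Definition/Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\app}{\mathrm{app}}
\newcommand{\IP}[1]{\langle #1\rangle}
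\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{Generic Ends of the Hitchin Moduli Space by Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fredrickson showed that along a generic ray of $SL(n,\C)$-Higgs bundles, the harmonic metrics $h_t$ are exponentially close in $H^2$ to metrics $h_t^\app$ obtained by gluing. We give a short proof, based on one pointwise inequality for the logarithm of the ratio of two metrics. It needs no analysis of the linearized equation, no blow-up argument and no fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of Fredrickson's description of the generic ends of the $SU(n)$-Hitchin moduli space \cite[Main Theorem 6.1]{Fre}. Her theorem extends the rank two result of Mazzeo--Swoboda--Weiss--Witt \cite{MSWW}, and it is an input to the asymptotics of the hyperk\"ahler metric in \cite{FreMetric}. Both \cite{MSWW} and \cite{Fre} construct the exact solution by correcting an approximate one. We take the exact solution from the theorem of Hitchin and Simpson, which says nothing about its behavior along a ray, and estimate its distance from the approximate one.

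\subsection{Fixed data}\label{sec:fixed}

Let $C$ be a compact connected K\"ahler curve of genus at least two. Write $\Lambda$ for contraction with the K\"ahler form and $\Delta=\de^*\de$ for the nonnegative Laplacian. Let $(\delbar_E,\varphi)$ be an $SL(n,\C)$-Higgs bundle on a vector bundle $E\to C$ of rank $n\geq2$ and any degree. We assume that it lies in the \emph{regular locus} $\cM'$, meaning that its spectral curve is smooth. That curve is then irreducible, so $(\delbar_E,t\varphi)$ is stable for all $t>0$.

Fix a Hermitian--Einstein metric $h_{\Det E}$ on $\Det E$, and a smooth metric $h_0$ on $E$ inducing it. Let $\nabla=\del+\delbar$ be the Chern connection of $h_0$ and let $*$ be the $h_0$-adjoint. Norms are taken with $h_0$ and $\nabla$ unless we say otherwise. We identify a metric $k$ with the positive endomorphism for which $k(v,w)=h_0(kv,w)$. Metrics on $E$ are required to induce $h_{\Det E}$, that is, $\det k=1$. The error in Hitchin's equations is
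\begin{equation}\label{eq:R}
\begin{aligned}
R_t(k)&=\I\Lambda\left(F_k^\perp+t^2[\varphi,\varphi^{\dagger_k}]\right)\\
&=\I\Lambda\left(F_{h_0}^\perp+\delbar(k^{-1}\del k)+t^2[\varphi,k^{-1}\varphi^*k]\right),
\end{aligned}
\end{equation}
where $F_k^\perp$ is the trace-free part of the Chern curvature of $k$. We use the following two consequences of stability \cite{Hitchin,Simpson}.
\begin{itemize}
\item For each $t>0$ there is exactly one smooth metric $h_t$ with $R_t(h_t)=0$, the \emph{harmonic metric}.
\item Every holomorphic endomorphism of $E$ commuting with $\varphi$ is a constant scalar.
\end{itemize}

Finally, fix any $t_0>0$; throughout, $t\geq t_0$. The letters $c,\mu,N$ denote positive constants that are independent of $t$ and may change from line to line. We write
\[
x_t\lesssim y_t\quad\text{if}\quad x_t\leq c(1+t)^Ny_t\ \text{ for all }t\geq t_0 .
\]

\medskip
\noindent\emph{Unitary formulation.} A metric $k$ determines an $h_0$-unitary pair $(\de_A,\Phi)$, with $\delbar_A=k^{1/2}\circ\delbar_E\circ k^{-1/2}$ and $\Phi=k^{1/2}\varphi k^{-1/2}$. Let $\gamma$ be a section of $\I\mathfrak{su}(E)$, the bundle of traceless $h_0$-hermitian endomorphisms. The complex gauge transformation $\e^{-\gamma}$ carries $(\de_A,t\Phi)$ to a solution of Hitchin's equations precisely when $R_t(k^{1/2}\e^{-2\gamma}k^{1/2})=0$.

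\subsection{Summary of results}

Main Theorem \ref{thm:main} states that $h_t=(h_t^\app)^{1/2}\e^{-2\gamma_t}(h_t^\app)^{1/2}$ with $\|\gamma_t\|_{H^2}\lesssim\e^{-\delta t}$, where $\delta$ is the decay rate of the error of $h_t^\app$. The section $\gamma_t$ is unique in all of $H^2$. After recalling the limiting configuration (\S\ref{sec:limiting}), we proceed as follows.
\begin{itemize}
\item We write $h_t=k\e^s$ and derive a differential inequality for $|s|^2$ (Lemma \ref{lem:pointwise}).
\item We integrate it against $1$ and against a Green's function. For $M=\sup|s|$ this gives
\[
M\lesssim\|R_t(k)\|_{L^2}\,(1+M),
\]
so an exponentially small error forces $M$ to be exponentially small (Proposition \ref{prop:sup}).
\item We pass to $H^2$ by the elliptic estimate for the fixed operator $\delbar$ (Proposition \ref{prop:H2}).
\item We check that $h_t^\app$ grows polynomially and has exponentially small error (\S\ref{sec:approx}), and conclude (\S\ref{sec:main}).
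\end{itemize}
Proposition \ref{prop:sup} takes the place of \cite[\S5]{Fre}, where the linearized operator is bounded below using weighted norms, rescaling limits and indicial roots. It does not depend on how the spectral curve ramifies.

The idea of comparing a glued metric with the existing harmonic metric comes from Mochizuki \cite{Mochizuki} and Mochizuki--Szab\'o \cite{MS}. The latter paper contains the closest earlier proof in arbitrary rank. It establishes convergence, then an exponential rate away from the branch points, and then estimates across them, and it relies on a variant of Simpson's main estimate. Here the global rate comes in one step, with no prior knowledge of convergence. See \cite{HHL,Cao} for related comparisons with singular spectral curves and parabolic structures.

The identity behind Lemma \ref{lem:pointwise} is that of Donaldson \cite{Don87} and Simpson \cite{Simpson}. The device of using simplicity to get a Poincar\'e inequality for one fixed metric, at the cost of a polynomial factor, appears in the work of Fu--Zhang \cite{FZ} on rank two Hermitian Yang--Mills metrics over a product of elliptic curves. They apply Moser iteration to $\tr\e^s$. Working with $|s|^2$ lets the estimate close at once, in every rank.

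\begin{rem}\label{rem:gap}
The definition of $h_t^\app$ in \cite{Fre} uses a normal form for $\varphi$. As observed in \cite[Remark 1.2]{MS}, this normal form need not exist at a ramification point of index at least three. We prove the theorem for Fredrickson's metrics whenever they are defined. To cover the rest of $\cM'$, we use the local solutions of \cite{MS} in place of hers, and derive their estimates from Lemma \ref{lem:pointwise} in \S\ref{sec:dirichlet}. That last section is needed only when the normal form fails.
\end{rem}

\section{Limiting configurations in \texorpdfstring{$\cM'$}{M'}}\label{sec:limiting}

Let $\pi:\Sigma\to C$ be the spectral cover and $Z\subset C$ its branch locus. By \cite{BNR}, $E=\pi_*\cL$ for a holomorphic line bundle $\cL$, and $\varphi$ is multiplication by the tautological form $\lambda$. If $K_q$ is the ramification index at $q\in\Sigma$, then Riemann--Roch gives $\deg\cL=\deg E+\frac12\sum_q(K_q-1)$. The following metric is the one in \cite[\S3]{Fre}.

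\begin{construction}
Give $\cL$ a metric $h_\cL$, singular at the ramification points, with curvature $\frac1n\pi^*F_{h_{\Det E}}$ elsewhere. Require $|w|^{K_q-1}h_\cL$ to be smooth and positive near each $q$, where $w$ is a coordinate centered at $q$. Let $h_\ell$ be the orthogonal pushforward of $h_\cL$ to $E|_{C-Z}$.
\end{construction}

Finding $h_\cL$ amounts to a scalar Poisson equation, which is solvable by the degree formula; the solution is unique up to a constant factor. The eigenlines of $\varphi$ are $h_\ell$-orthogonal and have equal curvature. Hence $R_t(h_\ell)=0$ on $C-Z$ for every $t$.

Choose small disjoint closed disks $\bD=\bD_p$ about the points $p\in Z$. The components of $\pi^{-1}(\bD)$ give a splitting $E|_\bD=\bigoplus_jE_j$. Given a coordinate $z$ on $\bD$ centered at $p$, the component belonging to a block $E_j$ of rank $K$ has a coordinate $w$ with $w^K=z$. Let $\e^{n\kappa}$ be the squared norm of a holomorphic frame of $\Det E|_\bD$. The metric $\e^{-\kappa}|w|^{K-1}h_\cL$ is smooth and flat, so it has a holomorphic frame $\zeta$ of squared norm $1/K$. Summing over the sheets, we find that in the frame $e_i=w^{K-i}\zeta$ of $E_j$,
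\begin{equation}\label{eq:hl}
h_\ell=\e^\kappa\diag\left(|z|^{-2\alpha_{K,1}},\dots,|z|^{-2\alpha_{K,K}}\right),\qquad\alpha_{K,i}=\frac{2i-K-1}{2K}.
\end{equation}
Thus the metric that $h_\ell$ induces on $\Det E$ is smooth across $Z$. It has the same curvature as $h_{\Det E}$, so we can fix the constant factor by $\det h_\ell=1$.

We call $p$ \emph{cyclic} if every block of rank $K\geq2$ admits a coordinate $z=z_j$ and a holomorphic $1$-form $\lambda_{(j)}$ on $\bD$ with $\lambda=\lambda_{(j)}+w\,\de z$. In that case
\begin{equation}\label{eq:normal}
\varphi|_{E_j}=\lambda_{(j)}\mathbf 1+J_K\,\de z,\qquad J_Ke_{i+1}=e_i\quad(i<K),\qquad J_Ke_1=z\,e_K .
\end{equation}
This is the normal form of \cite[Proposition 2.2]{Fre}. It is always available when $K=2$.

\section{Comparison of two hermitian metrics}

\subsection{The pointwise inequality}

Any two metrics are related by $h=k\e^s$, with $s$ traceless and $k$-hermitian. On $\End E$, with the inner product $\IP{X,Y}=\tr(XY^{\dagger_k})$, define
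\[
T=\int_0^1\e^{-\tau\ad s}\,\de\tau .
\]
This operator is self-adjoint and $Ts=s$. Its eigenvalues are $\int_0^1\e^{-\tau x}\de\tau$, where $x$ is a difference of eigenvalues of $s$. Since $|x|\leq2|s|_k$ and $(1-\e^{-y})/y\geq1/(1+y)$ for $y>0$,
\begin{equation}\label{eq:T}
(1+2|s|_k)^{-1}\leq T\leq\e^{2|s|_k}.
\end{equation}
Let $\del_k$ be the $(1,0)$-part of the Chern connection of $k$.

\begin{lem}\label{lem:pointwise}
Suppose $h=k\e^s$ satisfies $R_t(h)=0$ on an open set. Then, with all norms and adjoints taken with respect to $k$,
\begin{equation}\label{eq:identity}
\tfrac14\Delta|s|^2+\IP{T\del_ks,\del_ks}+t^2\IP{T[\varphi^\dagger,s],[\varphi^\dagger,s]}=-\tr\big(sR_t(k)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:key}
\tfrac14\Delta|s|^2+\frac{|\delbar s|^2+t^2|[\varphi,s]|^2}{1+2|s|}\leq|R_t(k)|\,|s|.
\end{equation}
\end{lem}

\begin{proof}
All terms scale alike under a conformal change of metric on $C$, so we compute with the Euclidean metric of a coordinate $z$. Then $|\de z|^2=\I\Lambda(\de z\wedge\de\zbar)=2$ and $\Delta=-4\del_z\del_{\zbar}$. Write $\varphi=\phi\,\de z$, and let $D$ be the Chern connection of $k$.

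Every derivation $\mathcal D$ satisfies $\e^{-s}\mathcal D(\e^s)=T(\mathcal Ds)$. Apply this to $D_z$ and to $[\phi^\dagger,\cdot\,]$ in the formulas $F_h=F_k+\delbar(\e^{-s}\del_k\e^s)$ and $\phi^{\dagger_h}=\phi^\dagger+\e^{-s}[\phi^\dagger,\e^s]$. Since $R_t(h)=0$, we get
\[
-\tfrac12R_t(k)=-D_{\zbar}(TD_zs)+t^2\big[\phi,T[\phi^\dagger,s]\big].
\]
Multiply by $s$ and take the trace. We have $\tr(s\,TD_zs)=\tr(sD_zs)=\frac12\del_z|s|^2$, because $T$ is self-adjoint and fixes $s$. Also $D_{\zbar}s=(D_zs)^\dagger$ and $[s,\phi]=[\phi^\dagger,s]^\dagger$. Therefore
\[
-\tfrac12\tr\big(sR_t(k)\big)=-\tfrac12\del_{\zbar}\del_z|s|^2+\IP{TD_zs,D_zs}+t^2\IP{T[\phi^\dagger,s],[\phi^\dagger,s]}.
\]
Doubling gives \eqref{eq:identity}, and \eqref{eq:T} gives \eqref{eq:key}.
\end{proof}

\subsection{The supremum estimate}

Write $\|\cdot\|_k$ for the $L^2(C)$-norm defined by the metric $k$.

\begin{prop}\label{prop:sup}
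There is a constant $c_0$, depending only on the fixed data, with the following property. Let $t\geq t_0$, let $k$ be a smooth metric with $B^{-1}h_0\leq k\leq Bh_0$, and write $h_t=k\e^s$. If $c_0B^4\|R_t(k)\|_k\leq1$, then
\[
\sup_C|s|_k\leq c_0B^4\|R_t(k)\|_k .
\]
\end{prop}

\begin{proof}
Put $M=\sup_C|s|_k$ and $\varepsilon=\|R_t(k)\|_k$. Integrating \eqref{eq:key} over $C$ gives
\[
\|\delbar s\|_k^2+\|[\varphi,s]\|_k^2\leq c\,\varepsilon M(1+M).
\]
The operator $s\mapsto(\delbar s,[\varphi,s])$ on traceless endomorphisms depends on neither $t$ nor $k$. It has injective symbol, and by stability it has no kernel. So it is bounded below in $L^2$ for the fixed metric $h_0$. The norms that $k$ and $h_0$ define on $\End E$ differ by a factor of at most $B$, and hence
\begin{equation}\label{eq:L2}
\|s\|_k^2\leq cB^4\varepsilon M(1+M).
\end{equation}

Let $G(x,y)$ be a Green's function of $\Delta$, made nonnegative by adding a constant. Its singularity is logarithmic, so $G(x,\cdot)$ is bounded in $L^2$ uniformly in $x$. By \eqref{eq:key}, $\Delta|s|_k^2\leq4M|R_t(k)|_k$. At a point $x$ where $|s|_k=M$, Green's formula gives
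\[
M^2=\frac{\|s\|_k^2}{\mathrm{vol}(C)}+\int_CG(x,\cdot)\,\Delta|s|_k^2\leq c\|s\|_k^2+c\,\varepsilon M .
\]
Together with \eqref{eq:L2}, this yields $M\leq cB^4\varepsilon(1+M)$. Take $c_0=2c$ and absorb $M/2$ into the left side.
\end{proof}

\subsection{The \texorpdfstring{$H^2$}{H2} estimate}

Let $W$ be either $C$ or a compact domain in $C$ with smooth boundary. We call a family of smooth metrics $k_t$ \emph{moderate} on $W$ if $\|k_t\|_{H^2(W)}\lesssim1$.

In real dimension two, $H^1\subset L^4$, $H^2\subset C^0$, and $H^2$ is a Banach algebra. As $\det k_t=1$, the inverse of a moderate family is therefore moderate, and the pointwise norms of $k_t$ and $h_0$ agree in the sense of $\lesssim$. By \eqref{eq:R}, moderate families $k_t,k_t'$ satisfy
\begin{equation}\label{eq:lipschitz}
\|R_t(k_t)\|_{L^2}\lesssim1,\qquad\|R_t(k_t)-R_t(k_t')\|_{L^2}\lesssim\|k_t-k_t'\|_{H^2}.
\end{equation}
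For $f(k)=k^{\pm1/2}$ or $\log k$, the first two derivatives of $f$ at $k$ are bounded by a constant times a power of $|k|+|k^{-1}|$. The chain rule gives $|\nabla f(k_t)|\lesssim|\nabla k_t|$ and $|\nabla^2f(k_t)|\lesssim|\nabla^2k_t|+|\nabla k_t|^2$, whence
\begin{equation}\label{eq:chain}
\|k_t^{\pm1/2}\|_{H^2}\lesssim1,\qquad\|\log k_t\|_{H^2}\lesssim\|k_t-\mathbf 1\|_{H^2}.
\end{equation}

\begin{prop}\label{prop:H2}
Let $V$ be a compact smooth domain in the interior of $W$, or let $V=W=C$. Suppose that $k_t$ is moderate on $W$, and that $m_t=k_t\e^{s_t}$ are smooth metrics on $W$ with $R_t(m_t)=0$ and $\sup_W|m_t|\lesssim1$. Then
\[
\|m_t-k_t\|_{H^2(V)}\lesssim\eta_t:=\sup_W|s_t|+\|R_t(k_t)\|_{L^2(W)}\lesssim1 .
\]
\end{prop}

\begin{proof}
Drop the subscript $t$. The endomorphisms $k^{\pm1}$ and $m^{\pm1}$ are polynomially bounded, so $\e^{|s|_k}\lesssim1$. This and \eqref{eq:lipschitz} give $\eta\lesssim1$. It also follows that $|m-k|\lesssim\eta$ and $|\varphi^{\dagger_m}-\varphi^{\dagger_k}|\lesssim\eta$. Put
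\[
b=k^{-1}\del k,\qquad a=m^{-1}\del m-b=T\del_ks .
\]
Multiply \eqref{eq:key} by a fixed cutoff function that equals $1$ near $V$ and is supported in the interior of $W$. Integrate, moving $\Delta$ onto the cutoff. In view of \eqref{eq:T}, this gives $\|a\|_{L^2}\lesssim\eta$ on a fixed neighborhood of $V$. By \eqref{eq:R},
\[
\I\Lambda\delbar a=-R_t(k)-t^2\,\I\Lambda[\varphi,\varphi^{\dagger_m}-\varphi^{\dagger_k}],
\]
so $\|\delbar a\|_{L^2(W)}\lesssim\eta$ as well. The interior estimate for $\delbar$ yields $\|a\|_{H^1(V)}\lesssim\eta$.

Now $m-k$ is $h_0$-hermitian, so $\delbar(m-k)$ is the adjoint of
\begin{equation}\label{eq:first}
\del(m-k)=ma+(m-k)b .
\end{equation}
Since $\|b\|_{H^1}\lesssim1$ and $H^1\subset L^4$, we get $\|\nabla(m-k)\|_{L^4(V)}\lesssim\eta$, and so $\|\nabla m\|_{L^4(V)}\lesssim1$. The covariant derivative of the right side of \eqref{eq:first} is
\[
(\nabla m)a+m\nabla a+\big(\nabla(m-k)\big)b+(m-k)\nabla b,
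\]
and each of these terms is $\lesssim\eta$ in $L^2(V)$.
\end{proof}

\section{A family of approximate solutions}\label{sec:approx}

\subsection{Model solutions}

\begin{defn}\label{defn:model}
A \emph{family of model solutions} at $p\in Z$ is a family of smooth metrics $m_t$ on $E|_\bD$ with $R_t(m_t)=0$ such that, writing $m_t=h_\ell\e^{\sigma_t}$ away from $p$,
\begin{itemize}
\item[(a)] $\sup_\bD|m_t|\lesssim1$;
\item[(b)] on each compact subset of $\bD-\{p\}$, there is a bound $|\sigma_t|\leq c\,\e^{-\mu t}$.
\end{itemize}
\end{defn}

At a cyclic point we take the same models as \cite{Fre}. They come from the following result on the radial Toda equations.

\begin{prop}[{\cite[\S3]{FN}}]\label{prop:toda}
For each $K\geq2$ there are functions $u_{K,i}=-u_{K,K+1-i}$ on $(0,\infty)$ such that $\diag\big(|z|^{-2\alpha_{K,i}}\e^{u_{K,i}(|z|)}\big)$ is a smooth harmonic metric on $\C$ for the Higgs field $J_K\,\de z$. They satisfy $|u_{K,i}(r)|\leq c\exp(-\mu r^{(K+1)/K})$ for $r\geq1$.
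\end{prop}

On a block of the form \eqref{eq:normal}, put $\tau=t^{K/(K+1)}$ and $\sigma_t=\diag\big(u_{K,i}(\tau|z|)\big)$. On a block of rank one, put $\sigma_t=0$. By scaling, $R_t(m_t)=0$; the scalars $\lambda_{(j)}$ and $\e^\kappa$ do not affect this equation. Property (b) is the stated decay. For (a), note that $v_i(r)=u_{K,i}(r)-2\alpha_{K,i}\log r$ is bounded near $0$, so $|v_i(r)|\leq c\log(2+r)$. The entries of $m_t$ are thus $\e^\kappa\tau^{2\alpha_{K,i}}\e^{v_i(\tau|z|)}\lesssim1$.

At a point that is not cyclic, we take the models of Proposition \ref{prop:dirichlet}.

\subsection{Description of approximate solutions}

On each disk let $\chi=\bigoplus_j\chi_j\mathbf 1_{E_j}$, where the $\chi_j$ are cutoff functions equal to $1$ near $p$ and supported in the interior of $\bD$. If $p$ is not cyclic, take all $\chi_j$ equal. In either case $\chi\sigma_t$ is traceless and $h_\ell$-hermitian.

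\begin{defprop}\label{prop:app}
Set $h_t^\app=h_\ell\e^{\chi\sigma_t}$ on each disk, and $h_t^\app=h_\ell$ elsewhere. This family is moderate on $C$, and there is a $\delta>0$ such that
\begin{equation}\label{eq:error}
\|R_t(h_t^\app)\|_{h_t^\app}\leq c\,\e^{-\delta t}.
\end{equation}
\end{defprop}

When all points of $Z$ are cyclic, this is the family of \cite[\S4.2]{Fre}, and \eqref{eq:error} is the inequality that defines the constant $\delta$ there.

\begin{proof}
Choose a closed annulus $V$ in the interior of $\bD-\{p\}$ such that $\chi=\mathbf 1$ on the disk it encloses and $\chi=0$ beyond its outer boundary. Off these annuli, $h_t^\app$ equals $m_t$ or $h_\ell$, so its error vanishes. On the enclosed disk, $m_t$ is moderate by (a) and Proposition \ref{prop:H2} with $k_t=h_0$ and $W=\bD$.

Next apply Proposition \ref{prop:H2} with $k_t=h_\ell$, taking for $W$ a slightly larger annulus than $V$. By (b), $\|m_t-h_\ell\|_{H^2(V)}\lesssim\e^{-\mu t}$. By \eqref{eq:chain} for $h_\ell^{-1/2}m_th_\ell^{-1/2}$, the same bound holds for $\sigma_t$. By the exponential series in the algebra $H^2(V)$, it holds for $h_t^\app-h_\ell$. So $h_t^\app$ is moderate. Since $R_t(h_\ell)=0$, the estimate \eqref{eq:error} follows from \eqref{eq:lipschitz} for any $\delta<\mu$.
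\end{proof}

\section{Comparison with the solution of Hitchin's equations}\label{sec:main}

Let $(\de_{A_t},\Phi_t)$ be the unitary pair determined by $h_t^\app$, as in \S\ref{sec:fixed}.

\begin{mainthm}\label{thm:main}
Let $(\delbar_E,\varphi)\in\cM'$ and $t_0>0$, and let $\delta>0$ be any constant for which \eqref{eq:error} holds for large $t$. For each $t\geq t_0$ there is exactly one $\gamma_t\in H^2(\I\mathfrak{su}(E))$ such that $\e^{-\gamma_t}$ carries $(\de_{A_t},t\Phi_t)$ to a solution of Hitchin's equations. It is smooth, and
\[
\|\gamma_t\|_{H^2}\leq c(1+t)^N\e^{-\delta t}\qquad(t\geq t_0).
\]
In particular, for each $\epsilon>0$ there is a constant $c_\epsilon$ with $\|\gamma_t\|_{H^2}\leq c_\epsilon\e^{(-\delta+\epsilon)t}$, and no ball in $H^2$ contains any other solution.
\end{mainthm}

\begin{proof}
Write $k_t=h_t^\app$. Every $H^2$ metric $h$ with $R_t(h)=0$ is smooth. Indeed, if $h\in H^j$ with $j\geq2$, then \eqref{eq:R} gives $\delbar(h^{-1}\del h)\in H^j$, so $\del h\in H^j$ and $h\in H^{j+1}$. By the existence and uniqueness of the harmonic metric, the one solution is therefore
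\begin{equation}\label{eq:gamma}
\gamma_t=-\tfrac12\log\left(k_t^{-1/2}h_tk_t^{-1/2}\right).
\end{equation}

Write $h_t=k_t\e^{s_t}$. The family $k_t$ is moderate, so we may take $B\lesssim1$ in Proposition \ref{prop:sup}. By \eqref{eq:error}, the hypothesis of that proposition holds for all $t$ beyond some $t_1$, and for these $t$,
\begin{equation}\label{eq:C0}
\sup_C|s_t|_{k_t}\leq c(1+t)^N\e^{-\delta t}.
\end{equation}
To treat $[t_0,t_1]$, fix $\tau$ in this interval and apply Proposition \ref{prop:sup} with $k=h_\tau$. The error $R_t(h_\tau)=(t^2-\tau^2)\,\I\Lambda[\varphi,\varphi^{\dagger_{h_\tau}}]$ tends to $0$ as $t\to\tau$, so $h_t$ is bounded for $t$ near $\tau$. By compactness $h_t$ is bounded on $[t_0,t_1]$, and so is $s_t$. After increasing $c$, both \eqref{eq:error} and \eqref{eq:C0} hold for all $t\geq t_0$.

In particular $\sup_C|h_t|\lesssim1$. Proposition \ref{prop:H2} with $V=W=C$ now gives $\|h_t-k_t\|_{H^2}\lesssim\e^{-\delta t}$. Finally, \eqref{eq:gamma} and \eqref{eq:chain} give
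\[
\|\gamma_t\|_{H^2}\lesssim\big\|k_t^{-1/2}(h_t-k_t)k_t^{-1/2}\big\|_{H^2}\lesssim\e^{-\delta t}.\qedhere
\]
\end{proof}

\begin{cor}
On every compact subset of $C-Z$, the harmonic metrics $h_t$ converge to $h_\ell$ uniformly and at an exponential rate.
\end{cor}

\begin{proof}
Combine \eqref{eq:C0} with Definition \ref{defn:model}(b).
\end{proof}

\begin{rem}
The proof of Main Theorem \ref{thm:main} used only stability, moderateness and \eqref{eq:error}. So its conclusion holds for any stable Higgs bundle and any moderate family of metrics with exponentially small error.
\end{rem}

\section{Model solutions without the normal form}\label{sec:dirichlet}

It remains to supply models at points that are not cyclic. The construction and the use of a symmetric pairing are due to Mochizuki--Szab\'o \cite{MS}. We obtain the estimates from Lemma \ref{lem:pointwise} and the maximum principle.

We use Donaldson's solution of the Dirichlet problem \cite{Don92}, in the following form (see also \cite[\S2.3]{MS}). \emph{For a Higgs bundle defined near a closed disk, every smooth hermitian metric on the boundary circle extends uniquely to a smooth metric $m$ on the disk with $F_m+[\varphi,\varphi^{\dagger_m}]=0$.}

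Identify $\bD$ with $\{|z|\leq1\}$, with its Euclidean metric and with $p$ at the origin. Define $m_t$ by letting $\e^{-\kappa}m_t$ be the solution for $t\varphi$ with boundary value $\e^{-\kappa}h_\ell$.

\begin{prop}\label{prop:dirichlet}
The metrics $m_t=h_\ell\e^{\sigma_t}$ form a family of model solutions.
\end{prop}

\begin{proof}
\textsc{Symmetry.} Let $Q$ be the direct sum of the pairings
\[
Q(f\zeta,g\zeta)=\frac1K\sum_{w^K=z}f(w)g(w)\,w^{1-K}
\]
on the blocks. Then $Q(e_i,e_{i'})=\delta_{i+i',K+1}$, so $Q$ is holomorphic and nondegenerate on all of $\bD$. Away from $p$, the sections $\sqrt K\,w^{(K-1)/2}\zeta$, one on each sheet, form a local frame of eigenvectors of $\varphi$. This frame is orthonormal for both $Q$ and $\e^{-\kappa}h_\ell$.

Since $\varphi$ is $Q$-symmetric, the metric dual to $\e^{-\kappa}m_t$, carried to $E$ by $Q$, also solves Hitchin's equations for $t\varphi$. In the eigenframe it has matrix $\exp(-\sigma_t^{\mathsf T})$, so it has the same boundary value. By uniqueness, $\sigma_t^{\mathsf T}=-\sigma_t$. Thus $\sigma_t$ has zero diagonal in the eigenframe, and in particular $\det m_t=1$. The eigenvalues of $\varphi$ are distinct away from $p$, so for each $r\in(0,1)$ there is a $\mu>0$ with
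\begin{equation}\label{eq:gap}
|[\varphi,\sigma_t]|\geq\mu|\sigma_t|\qquad\text{on }r\leq|z|\leq1 .
\end{equation}
Here and below, $\sigma_t$ is measured with $h_\ell$.

\smallskip
\textsc{A first bound.} Return to the setting of Lemma \ref{lem:pointwise}, at a point where $s\neq0$. Since $T$ is positive and fixes $s$, keeping only the component of $\del_ks$ along $s$ gives $\IP{T\del_ks,\del_ks}\geq\frac12\big|\de|s|\big|^2$. As $\Delta|s|^2=2|s|\Delta|s|-2\big|\de|s|\big|^2$, the identity \eqref{eq:identity} implies
\begin{equation}\label{eq:kato}
\Delta|s|\leq2|R_t(k)|\qquad\text{where }s\neq0 .
\end{equation}
Take $k=h_\ell$. The function $|\sigma_t|-n\log(1/|z|)$ is subharmonic where it is positive, and it vanishes on $\del\bD$. It tends to $-\infty$ at $p$, because $m_t$ is smooth and $|2\alpha_{K,i}|<1$ in \eqref{eq:hl}. By the maximum principle,
\begin{equation}\label{eq:log}
|\sigma_t|\leq n\log(1/|z|)\qquad\text{for all }t .
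\end{equation}

\smallskip
\textsc{Property (b).} On $r\leq|z|\leq1$, the inequalities \eqref{eq:key}, \eqref{eq:gap} and \eqref{eq:log} give $(\Delta+\mu^2t^2)|\sigma_t|^2\leq0$, with a new $\mu=\mu(r)>0$. The function $\beta=(n\log r)^2(r/|z|)^{\mu rt}$ satisfies $(\Delta+\mu^2t^2)\beta\geq0$ there, and $\beta\geq|\sigma_t|^2$ on both boundary circles. Hence $|\sigma_t|^2\leq\beta$, which is at most $c\,2^{-\mu rt}$ on $|z|\geq2r$. Since $r$ is arbitrary, (b) follows.

\smallskip
\textsc{Property (a).} Write $m_t=h_0\e^s$ and put $\rho=1/(2+t)$. By \eqref{eq:hl} and \eqref{eq:log}, $|s|\leq c\log(2+t)$ on $|z|\geq\rho$. Choose $c$ so that also $|R_t(h_0)|\leq c\rho^{-2}$. By \eqref{eq:kato}, the function $|s|+c\rho^{-2}|z|^2$ is strictly subharmonic where $s\neq0$. Its maximum over $|z|\leq\rho$ is therefore attained on the boundary or at a zero of $s$. So $|s|\leq c\log(2+t)$ on all of $\bD$, with a larger $c$, and this is (a).
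\end{proof}

\end{document}
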